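\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tG}{\widetilde G}
\newcommand{\tN}{\widetilde N}
\newcommand{\tlg}{\widetilde{\mathfrak g}}

\begin{document}

\begin{center}
{\Large {\bf Compact subgroups of Chevalley groups

over local domains and their isomorphisms}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
{\bf Abstract.}
\end{center}

We prove that a closed Zariski dense subgroup of an adjoint Chevalley group over a local pro-$p$ domain contains a congruence subgroup over its adjoint trace ring, and that isomorphisms between finitely generated subgroups of this kind are standard. There is no condition on the residual image or on the dimension of the domain. In characteristic zero all primes and all types are allowed; in characteristics $2$ and~$3$ some types are excluded.

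\bigskip

\section*{Introduction}\leavevmode

Let $A$ be a local pro-$p$ domain, for example $\ZZ_p[[t_1,\dots,t_n]]$, let $H$ be an adjoint Chevalley group with an irreducible root system, and let $\Gamma$ be a closed Zariski dense subgroup of~$H(A)$. The \emph{big image problem} asks whether $\Gamma$ contains a congruence subgroup over a suitable subring of~$A$. It arises for Galois representations attached to $p$-adic families of automorphic forms. Here we solve it, apart from some types over rings of characteristic $2$ and~$3$.

For rings of dimension one the problem was solved by R.\,Pink~\cite{Pink}. Over larger rings most of the work concerns~$\GL_2$, and much of it rests on~\cite{Pink93}; see N.\,Boston~\cite{Bos}, H.\,Hida~\cite{Hida}, J.\,Lang~\cite{Lang} and J.\,Bella\"\i che~\cite{Bel}. The closest result is due to Conti, Lang and Medvedovsky~\cite{CLM}. They identified the adjoint trace ring as the optimal subring, and proved the statement for $\GL_2$ when $p$ is odd, $\Gamma$ is finitely generated and the residual representation satisfies certain regularity conditions. They also raised the prospect of a similar statement in higher dimension. The results known to us for other groups either use arithmetic input (Hida--Tilouine~\cite{HT}, Conti~\cite{Conti}) or assume a large residual image (Manoharmayum~\cite{Man}, Arias-de-Reyna--B\"ockle~\cite{AB}). Our main theorem needs none of these assumptions.

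We start from the method by which E.\,I.\,Bunina~\cite{Bun} found the normalizer of a Chevalley group over a local ring. Conjugation equations for matrices close to the identity are replaced by their linear parts, and locality of the ring disposes of the other terms. In our situation the linear equations can be solved only after division by a nonunit~$f$. The method still works if $\Gamma$ has one nontrivial element congruent to the identity modulo a high power of~$f$. Most of the paper is spent on finding this element. For that we show that $\Gamma$ determines its trace ring, by a descent that ends in Pink's theorem.

Three further ideas are borrowed. Descent to the trace field follows Vinberg~\cite{Vin} and~\cite{Pink}. Absorption of traces by alternating polynomials is due to Razmyslov~\cite{Raz}; trace identities and the Noetherian property were applied to pro-$2$ groups of $2\times2$ matrices by Ben-Ezra and Zelmanov~\cite{BZ}. Reduction of a bounded group after a ramified extension is taken from Larsen~\cite{Lar} and Serre~\cite{Ser}.

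\section{Definitions and main theorems.}\leavevmode

We fix a prime~$p$. A \emph{pro-$p$ domain} is a commutative local domain $A$ that is an inverse limit of finite rings of $p$-power order. Its closed subrings are again pro-$p$ domains. If $A$ is topologically finitely generated, it is a complete Noetherian local ring. In that case its integral closure in a finite extension of $\Frac A$ is a pro-$p$ domain finite over~$A$. Finite generation of profinite groups is always meant topologically.

A finitely generated torsion-free $A$-module is compact as a quotient of some~$A^n$. A map into a vector space over $\Frac A$ is \emph{bounded and continuous} if it is a continuous map into such a module. Polynomial operations preserve this property.

\medskip

{\bf The adjoint module.} Let $H$ be the adjoint Chevalley group scheme with an irreducible root system~$\Phi$, and let $\h$ be its Lie algebra over an algebraically closed field~$\KK$. We use the following facts (see~\cite{St} and \cite[\S1]{Pink}).

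The module $\h$ has no nonzero fixed vector. It has either one nontrivial composition factor~$V_1$, or two such factors $V_1,V_2$, whose nonzero weights are the short and the long roots respectively. The second case occurs only when $\operatorname{char}\KK$ is the ratio of the squared root lengths. The representations $\tau_i$ on $V_i$ are defined over the prime field and are injective on the simple group~$H(\KK)$. Consider the condition
\begin{equation}\tag{$*$}
\operatorname{char}\KK\ne2\ \text{ if }\Phi=A_1,B_l,C_l,F_4;\qquad
\operatorname{char}\KK\ne3\ \text{ if }\Phi=G_2.
\end{equation}
Under $(*)$ there is only one nontrivial factor and $\tau_1$ is a closed embedding. Moreover, the Lie algebra of the simply connected cover has a trivial submodule with quotient~$V_1$, namely the kernel of its map to~$\h$, and it has no nonzero trivial quotient.

\medskip

{\bf Admissible representations.} Let $\Gamma$ be a profinite group and $A\subset\KK$ a pro-$p$ domain. A homomorphism $\rho:\Gamma\to H(\KK)$ is \emph{admissible} if its image is Zariski dense and the coefficients of the characteristic polynomials $\chi_i(\gamma)$ of $\tau_i\rho(\gamma)$ are continuous functions $\Gamma\to A$. Under $(*)$, the inclusion of a closed Zariski dense subgroup of $H(A)$ is admissible.

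Let $T=T(\rho)$ be the closed subring generated by all these coefficients. The \emph{adjoint trace ring} $S\subseteq T$ is the closed subring generated by the elements $\tr\Ad\rho(\gamma)$. We often write $\tau_i(\gamma)$ for $\tau_i\rho(\gamma)$.

An admissible representation $\rho'$ with the same $\Gamma$ and $H$, over any field, is a \emph{specialization} of $\rho$ if some continuous homomorphism $T(\rho)\to T(\rho')$ takes the characteristic polynomial of $\Ad\rho(\gamma)$ to that of $\Ad\rho'(\gamma)$ for every~$\gamma$.

\medskip

{\bf The form over the trace field.} Fix $i$ and put $m=\dim V_i$. Let $S_i$ be the closed subring generated by the traces of $\tau_i(\Gamma)$, and $k_i=\Frac S_i$. By Burnside's theorem $\End V_i$ has a basis $\tau_i(\gamma_1),\dots,\tau_i(\gamma_{m^2})$. Its Gram matrix for the trace form has a nonzero determinant~$\delta$. If $(u_{jl})$ is the adjugate matrix, then
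\begin{equation}\label{coord}
\tau_i(\gamma)=\sum_j c_j(\gamma)\tau_i(\gamma_j),\qquad
c_j(\gamma)=\delta^{-1}\sum_l u_{jl}\tr\tau_i(\gamma\gamma_l).
\end{equation}
So the $c_j$ are bounded and continuous over~$S_i$, and $\ker\rho$ is closed. The $k_i$-span $D_i$ of $\tau_i(\Gamma)$ is a central simple algebra with $D_i\otimes_{k_i}\KK=\End V_i$. The Zariski closure $G_i$ of $\tau_i(\Gamma)$ in $D_i$ is a $k_i$-form of~$\tau_i(H)$.

Under $(*)$ we have $S_1=S$, and $G=G_1$ is a form of $H$ over $k=\Frac S$ with $\rho(\Gamma)\subseteq G(k)$.

\medskip

{\bf Congruence subgroups.} Let $\eta:\tG\to G$ be the simply connected cover, and embed $\tG$ in $\SL_n$ over~$k$. For an ideal $I$ of $S$ put
$$
\tG(I)=\tG(k)\cap(1+M_n(I)).
$$
Two embeddings are related by polynomials preserving the identity. So the property of containing $\tG(I)$ for some $I\ne0$ does not depend on the embedding.

\medskip

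The main result is the following.

\begin{theorem}\label{main}
Let $\rho$ be an admissible representation of a profinite group~$\Gamma$, satisfying~$(*)$. Let $N$ be a closed normal subgroup with $\rho(N)\ne1$, for example $N=\Gamma$. Then there is a nonzero ideal $I$ of the adjoint trace ring such that
$$
\eta(\tG(I))\subseteq\rho(N)\subseteq G(k).
$$
\end{theorem}

The form $G$ need not be split, as the norm one group of a quaternion division algebra over $\mathbb Q_p$ shows. The proof gives no explicit~$I$. We make no claim when $(*)$ fails; there one also meets groups of mixed type and Suzuki--Ree groups.

\begin{corollary}\label{red}
Let $\mathcal G$ be a split reductive group scheme with adjoint group~$H$, for example $\GL_n$ or $\mathrm{GSp}_{2n}$, and assume~$(*)$. If the Zariski closure of a closed subgroup $\Gamma\subseteq\mathcal G(A)$ contains the derived group, then $\Gamma$ contains the image of $\tG(I)$ in $\mathcal G(\KK)$ for some $I\neq0$.
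\end{corollary}

The proof of Theorem~\ref{main} depends on a rigidity theorem.

\begin{theorem}\label{rigid}
Let $\rho,\rho'$ be admissible representations of a finitely generated profinite group into $H,H'$. Suppose that $\rho'$ satisfies $(*)$ and $\ker\rho\subseteq\ker\rho'$. Then $\dim H'\leqslant\dim H$. If the dimensions are equal, then $H'=H$ and $\rho'$ is a specialization of~$\rho$.

If the kernels are equal, the isomorphism $\rho(\gamma)\mapsto\rho'(\gamma)$ is standard, that is, it is induced by an isomorphism of the forms $G\to G'$ over a ring isomorphism $T(\rho)\to T(\rho')$.
\end{theorem}

\begin{corollary}\label{prod}
Let $\rho_1,\dots,\rho_t$ be admissible representations of a finitely generated profinite group, with the same $H$ and satisfying~$(*)$. If none is a specialization of another, then their joint image contains a product of $t$ groups of the form $\eta(\tG(I))$, $I\ne0$, one for each~$\rho_j$.
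\end{corollary}

We need one auxiliary notion. An admissible representation is a \emph{model} over $A$ if $A$ is normal, Noetherian and finite over~$T$, the image lies in $H(K)$ for $K=\Frac A$, and $\Ad\rho$ is bounded and continuous. For a model and $0\ne a\in A$, let $\Gamma(a)$ be the group of all $\gamma$ such that the entries of $\Ad\rho(\gamma)-1$ in a Chevalley basis lie in~$aA$. The descent that proves Theorem~\ref{rigid} may pass through any characteristic, so the next theorem does not assume~$(*)$.

\begin{theorem}\label{normal}
Let $\rho$ be a model of a finitely generated profinite group~$\Gamma$, and $N$ a closed normal subgroup properly containing $\ker\rho$. Then $\Gamma(a)$ has abelian image in $\Gamma/N$ for some $a\ne0$.
\end{theorem}

After the preparations of Section~2 we prove Theorems \ref{normal}, \ref{rigid} and~\ref{main}, in this order.

\section{Reduction to the trace ring.}\leavevmode

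\begin{lemma}\label{prime}
Let $\rho$ be admissible, and let $\Delta_1,\dots,\Delta_t$ be normal subgroups of~$\Gamma$. If $\rho(\bigcap\Delta_j)$ is solvable, then some $\Delta_j$ lies in $\ker\rho$.
\end{lemma}

\begin{proof}
Otherwise every $\rho(\Delta_j)$ is Zariski dense, since $H(\KK)$ is simple. So is their iterated commutator subgroup, which lies in $\rho(\bigcap\Delta_j)$.
\end{proof}

\begin{lemma}\label{model}
If $\Gamma$ is finitely generated and $\rho$ is admissible, then $T$ is Noetherian and $\rho$ is conjugate to a model.
\end{lemma}

\begin{proof}
The coefficients of the characteristic polynomials of all words in finitely many matrices generate a finitely generated ring (\cite{Don}; see also~\cite{Che}). Hence $T$ is topologically finitely generated, and so Noetherian.

Over a finite extension $K'$ of $\Frac T$ the group $G_1$ is isomorphic to the split group~$\tau_1(H)$. Over $\KK$ this isomorphism is an automorphism of~$\tau_1(H)$. Changing it by a graph automorphism, we make it inner. Thus, after a conjugation, the entries of $\tau_1(\gamma)$ are polynomials over $K'$ in the $c_j(\gamma)$.

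The isogeny $H\to\tau_1(H)$ is bijective. So the same is true of the $q$-th powers of the entries of $\Ad\rho(\gamma)$, where $q$ is a power of the characteristic exponent. Put $K=(K')^{1/q}$. This is a finite extension, because in characteristic $p$ the ring $T$ is finite over its subring of $p$-th powers. Let $A$ be the integral closure of $T$ in~$K$. The map $a\mapsto a^q$ is a homeomorphism of $A$ onto $A\cap K'$, so $\Ad\rho$ is bounded and continuous over~$A$.
\end{proof}

Conversely, a bounded continuous homomorphism to $H(\Frac A)$, with $A$ Noetherian, preserves a finitely generated $A$-module spanning~$\h$. If its image is Zariski dense, it is therefore admissible over the normalization of~$A$.

Put $\Omega=\ZZ_p[[\Gamma]]$ and let $E_i\subseteq D_i$ be its image under~$\tau_i$. This is a compact ring. It spans $\End V_i$, so it is a prime PI ring and its centre $Z_i$ consists of scalars. By the Posner--Rowen theorem~\cite{Row}, every nonzero ideal of $E_i$ contains a nonzero scalar, and $(\Frac Z_i)E_i$ is central simple over $\Frac Z_i$. In particular, traces of elements of $E_i$ lie in $\Frac Z_i$. Thus $\Frac Z_i=k_i$.

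\begin{lemma}\label{cond}
Fix $i$. Let $B$ be the closed subring generated by $S_i$ and the coefficients of all $\chi_i(\gamma)^m$. Let $\Gamma_0$ be a closed subgroup containing $\gamma_1,\dots,\gamma_{m^2}$, and $S_0$ the closed subring generated by the traces of~$\tau_i(\Gamma_0)$. Then $cB\subseteq Z_i$ for some nonzero $c\in S_0$.
\end{lemma}

\begin{proof}
The Capelli polynomial
$$
C(x;y)=\sum_{\nu\in \mathrm{Sym}(m^2)}\operatorname{sgn}(\nu)\,y_0x_{\nu(1)}y_1\cdots x_{\nu(m^2)}y_{m^2}
$$
is not an identity of $m\times m$ matrices~\cite{Row}. So its values on $E_i$ generate, as a closed additive group, a nonzero ideal~$\mathfrak c$. For a linear operator $\ell$ on $\End V_i$ and an indeterminate~$X$, alternation gives
$$
C((X-\ell)x_1,\dots,(X-\ell)x_{m^2};y)=\det(X-\ell)\,C(x;y).
$$
Hence, if $\ell E_i\subseteq E_i$, multiplication by any coefficient of $\det(X-\ell)$ preserves~$\mathfrak c$. Taking $\ell(x)=\tau_i(\gamma)x$ and $\ell(x)=uxv$, we see that the coefficients of $\chi_i(\gamma)^m$ and the products $\tr u\,\tr v$, $u,v\in E_i$, preserve~$\mathfrak c$.

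Apply the Posner--Rowen theorem to the image $E_0$ of $\ZZ_p[[\Gamma_0]]$. It gives a nonzero scalar $z\in\mathfrak c\cap E_0$, and an element $u\in E_0$ whose trace $t$ is a nonzero scalar in~$E_0$. Grouping traces in pairs, we see that $tB$ preserves~$\mathfrak c$. So $ztB\subseteq Z_i$. Finally $zt\in\Frac S_0$, and we take for $c$ its numerator.
\end{proof}

\begin{lemma}\label{cond2}
Let $\Gamma$ be finitely generated. There is a power $q$ of the characteristic exponent such that every $Z_i$ contains a nonzero ideal of the ring $T'=\{a^q\mid a\in T\}$. Under $(*)$ the ring $S$ contains a nonzero ideal of~$T$.
\end{lemma}

\begin{proof}
The ring $T$ is topologically generated by finitely many coefficients $t_1,\dots,t_r$ of the polynomials $\chi_j(\gamma)$. We claim that all $t_l^q$ lie in $k_i$ for a suitable~$q$. If there is one nontrivial factor, this holds with $q=1$.

Suppose that there are two. Consider the polynomials $\prod(X-\beta(\gamma_s))$, where $\gamma_s$ is the semisimple part of $\tau_i(\gamma)$ and $\beta$ runs over the roots of $G_i$ of one length. They do not depend on the maximal torus chosen through~$\gamma_s$, so they are fixed by $\operatorname{Aut}(\overline{k_i}/k_i)$. Under the isogeny $\tau_i$ the roots of $G_i$ pull back to $q(\alpha)\alpha$, $\alpha\in\Phi$, where $q(\alpha)$ is a power of $p$ depending only on the length of~$\alpha$. Thus our two polynomials are Frobenius twists of $\chi_1(\gamma),\chi_2(\gamma)$, up to order and factors $X-1$. So the $t_l$ are purely inseparable over~$k_i$, as claimed.

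The eigenvalues of $\tau_i(\gamma)^{\pm1}$ are integral over the ring $B$ of Lemma~\ref{cond}. The weights of $V_i$ span a sublattice of finite index in the root lattice, so the $t_l$ are integral over~$B$. Hence $B[t_1^q,\dots,t_r^q]$ is a finite $B$-module in $k_i=\Frac B$. It is compact, so it contains~$T'$. By Lemma~\ref{cond}, $c_1T'\subseteq Z_i$ for some nonzero $c_1\in T$. Then $c_1^qT'\subseteq Z_i$, and $c_1^q\in T'$.

Under $(*)$ we have $q=1$. Taking traces in $c_1T\tau_1(\gamma)\subseteq E_1$, where $\tr\tau_1(\gamma)\ne0$, gives the last assertion.
\end{proof}

\section{Linearized equations and normal subgroups.}\leavevmode

In this section we prove Theorem~\ref{normal}. We may suppose that $\rho$ is faithful. We may also suppose that $\Gamma(a)\ne1$ for all $a\ne0$, since otherwise there is nothing to prove. All vector spaces are now taken over~$K$. The ring $A$ is finite over the Noetherian ring $T'$ of Lemma~\ref{cond2}. We put $k'=\Frac T'$. Each $k'E_i$ is a finite-dimensional prime algebra, and hence is simple.

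By the adjoint representation we regard $H$ and $\h$ as contained in $M=\End\h$. Let $R\subset M$ be the ring of endomorphisms of a finitely generated $\Gamma$-stable $A$-module spanning~$\h$. It is finite over~$A$, spans $M$ and contains~$\Gamma$. The ring $\Omega$ acts on $M$ and $R$ through conjugation; we write this action as $\theta\cdot X$.

For a nonzero nonunit $a\in A$, the map $\gamma\mapsto\gamma-1$ is a homomorphism from $\Gamma\cap(1+aR)$ to $aR/a^2R$. The images of this group and of $N\cap(1+aR)$ are $\Omega$-submodules, and $N$ acts trivially on their quotient. Let $\mathfrak a$ be the ideal of $\Omega$ generated by $N-1$. Then for $\gamma\in\Gamma\cap(1+aR)$ and $\theta\in\mathfrak a$ there is $y\in N$ with
\begin{equation}\label{real}
y-1\equiv\theta\cdot(\gamma-1)\pmod{a^2R}.
\end{equation}

\begin{lemma}\label{tangent}
There are an $H$-submodule $\w\subseteq\h$ and a finitely generated $A$-module $R_1\subset M$ with the following properties.

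\emph{1.} For each $V_i$ occurring in~$\w$, some element of $\Omega$ acts on $V_i$ as a nonzero scalar and kills all other composition factors of~$\w$.

\emph{2.} Every nonzero $g\in T'$ has a nonzero multiple $f\in gT'$ such that
$$
\Gamma\cap(1+f^nR)\subseteq1+\w+f^{4\lfloor n/3\rfloor}R_1\quad\text{for all }n.
$$
\end{lemma}

\begin{proof}
Let $F$ be a polynomial map on $M$ with $F(1)=0$ and with linear part $\ell$ at~$1$. Choose a linear map $j$ with $\ell j\ell=\ell$. Then $X-j\ell X\in\ker\ell$ for all~$X$. So there is a finitely generated module $R_1$, independent of $a\in A$, such that
\begin{equation}\label{taylor}
x-1\in\ker\ell+jF(x)+a^2R_1\quad\text{for }x\in1+aR.
\end{equation}

Let $P_i$ be the kernel of $\Omega\to E_i$. It is a prime ideal not containing the augmentation ideal. Hence Property~1 holds if $\w$ has only one nontrivial factor, or if $P_1,P_2$ are incomparable.

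We show that neither of $P_1,P_2$ properly contains the other. Suppose, say, that $P_2\subsetneq P_1$. The image of $P_1$ in $E_2$ is a nonzero ideal. By Lemma~\ref{cond2} it contains a $T'$-module spanning $k'E_2$. The elements $(\tau_2(\gamma)-1)/a$, for $0\ne a\in T'$ and $\gamma\in\Gamma(a)$, lie in a fixed finitely generated $T'$-submodule of $k'E_2$. So for a suitable $a$ we have $\gamma-1\in P_1$ for all $\gamma\in\Gamma(a)$. Then $\Gamma(a)=1$, contrary to our assumption.

\medskip

{\bf The general case.} Suppose that there is only one $V_i$, or that $P_1\ne P_2$. Take $\w=\h$ and $f=g$, and apply \eqref{taylor} to a system $F$ of generators of the ideal of~$H$.

\medskip

{\bf The Suzuki--Ree case.} Suppose that $P_1=P_2$. The resulting topological isomorphism $E_1\to E_2$ extends to $D_1\to D_2$ and gives an isomorphism $k_1\to k_2$. Since $K$ is algebraic over both fields, this extends to an automorphism $\sigma$ of~$\overline K$. By the Skolem--Noether theorem, the representations $\gamma\mapsto\tau_1(\sigma\gamma)$ and $\gamma\mapsto\tau_2(\gamma)$ of $\Gamma$ are equivalent.

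Count the eigenvalues different from $1$ for a regular semisimple~$\gamma$. We find equally many short and long roots, so $(\Phi,p)$ is $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$. Let $\psi:H\to H$ be the special isogeny~\cite{St}. It pulls short roots back to long roots, and long roots back to $p$ times short roots. The module $\w=\ker d\psi$ contains the short root vectors and no long ones, so it has Property~1.

Comparison of highest weights gives $\tau_2\cong\tau_1\psi$. So one matrix conjugates $\tau_1(\sigma\gamma)$ to $\tau_1(\psi\gamma)$ for all $\gamma\in\Gamma$. By density it normalizes $\tau_1(H)$, and this group has only inner automorphisms. Hence for some $h\in H(\overline K)$
\begin{equation}\label{suz}
\psi(\gamma)=h\,\sigma(\gamma)\,h^{-1}\quad(\gamma\in\Gamma).
\end{equation}
Therefore $\sigma$ takes the coefficients of $\chi_1(\gamma)$ to those of $\chi_2(\gamma)$, and the latter to the $p$-th powers of the former. If $0\ne cT'\subseteq Z_1$, the function $\sigma(c)\sigma(a)^q=\sigma(ca^q)$ is continuous in $a\in T$. It follows that $\sigma$ maps $T$ continuously into itself, and that $\sigma^2(a)=a^p$ on~$T$.

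Now let $F$ consist of generators of the ideal of $H$ and a polynomial extension of $\psi-1$. Then $\ker\ell=\w$. By \eqref{suz}, the elements $F(\gamma)/\sigma(a)$, for $0\ne a\in T'$ and $\gamma\in\Gamma\cap(1+aR)$, lie in a fixed finitely generated module. After enlarging $R_1$, we get from \eqref{taylor}
$$
\gamma-1\in\w+\sigma(a)R_1+a^2R_1.
$$
Take $f=g^3\sigma(g)^2$. Then $f^4=g^{12}\sigma(g)^8$ divides $\sigma(f)^3=g^{6p}\sigma(g)^9$, and the case $a=f^n$ gives Property~2.
\end{proof}

The semisimple elements whose centralizer is a torus contain a dense open subset of~$H$~\cite{St65}. Choose such an element $s\in\Gamma$. The space $M$ is the direct sum of the kernel and the image of the operator $X\mapsto s\cdot X-X$. Let $e$ be the projection onto the image. Let $b$ be the inverse of this operator on the image and zero on the kernel. Thus $b(s\cdot X-X)=eX$.

\begin{lemma}\label{oper}
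There is a nonzero $g\in T'$ such that, for every $a\in gT'$, the operators $ae$ and $ab$ on $\w$ are induced by elements of~$\mathfrak a$.
\end{lemma}

\begin{proof}
Let $E$ be the image of $\Omega$ in $\End\w$. The finite-dimensional $k'$-algebra $Q=k'E$ contains the restrictions of $e$ and~$b$, since they are polynomials over $k'$ in the operator~$s$. Let $\mathfrak i$ be the set of $u\in Q$ such that $gT'u\subseteq E$ for some nonzero $g\in T'$. It is an ideal of~$Q$.

Let $V_i=W/W'$ be a nontrivial factor of~$\w$, let $x\in E$ be given by Property~1, and let $n=\dim\w$. Then $x^n\w\subseteq W$ and $x^nW'=0$. By Lemma~\ref{cond2} there is a nonzero $c\in T'$ such that for every $a\in T'$ some $y_a\in E$ acts on $V_i$ as~$ca$. We get
$$
x^ny_ax^n=ca\,x^{2n}.
$$
So $x^{2n}\in\mathfrak i$, and $\mathfrak i$ maps onto the simple algebra~$k'E_i$. The ideal $k'\mathfrak aE$ also maps onto it, because $\tau_i(N)\ne1$. Hence so does their product~$\mathfrak j$.

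Every simple $Q$-module occurs in the faithful module~$\w$. Those killed by $\mathfrak j$ can occur only in the trivial factors, so they are killed by~$e$. Thus the idempotent $e$ lies in the radical of $Q/\mathfrak j$. Therefore $e$ and $b=be$ lie in~$\mathfrak j$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Put $L=eR+(1-e)R$. This module contains $R$ and is stable under $e$ and~$s$. Choose a nonunit $f\in T'$ as in Property~2, divisible by the element of Lemma~\ref{oper} and such that
$$
fL\subseteq R,\qquad fR_1\subseteq R,\qquad fbL\subseteq L.
$$
In particular $LL\subseteq f^{-2}L$.

Let $n$ be large and $\gamma\in\Gamma\cap(1+f^nL)$. Then $\gamma\in1+f^{n-1}R$, and Property~2 gives $\gamma-1\in\w+f^{n+2}R$. Let $u=b$ or $u=ae$, $a\in T'$. Apply \eqref{real} to an element $\theta\in\mathfrak a$ that acts on $\w$ as~$fu$. We obtain $y\in N$ with
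\begin{equation}\label{step}
y-1\equiv fu(\gamma-1)\pmod{f^{n+2}L}.
\end{equation}

For $\Delta=\Gamma$ or $N$ put
$$
U_n(\Delta)=\{X\in eL\mid \Delta\cap(1+f^nX+f^{n+1}L)\ne\varnothing\}.
$$
For large $n$ these sets are closed under addition, and \eqref{step} with $u=ae$ gives
$$
\operatorname{span}_{T'}U_n(\Gamma)\subseteq U_{n+1}(N)\subseteq U_{n+1}(\Gamma).
$$
The $T'$-module $eL$ is Noetherian. So for all $n$ from some $n_0\geqslant4$ on, $U_n(N)$ and $U_n(\Gamma)$ are one and the same module~$U$. This is what allows us to divide by~$f$.

Let $x\in\Gamma\cap(1+f^{n_0}L)$, and suppose that $e(x)=f^nX$ with $X\in eL$ and $n\geqslant n_0$. This always holds for $n=n_0$. We have
$$
sxs^{-1}x^{-1}-1=f^n(s\cdot X-X)x^{-1}\equiv f^n(s\cdot X-X)\pmod{f^{n+2}L}.
$$
Apply \eqref{step} to this commutator with $u=b$. It gives $X\in U_{n+1}(N)=U$. So there is $y\in N$ with $y\equiv1-f^nX\pmod{f^{n+1}L}$. Then $yx\in1+f^{n_0}L$ and $e(yx)\in f^{n+1}eL$.

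Repeating the step and passing to the limit, we find $x'\in Nx$ with $e(x')=0$. This means that $x'$ commutes with~$s$. The centralizer of $s$ is abelian, so $\Gamma\cap(1+f^{n_0}R)$ has abelian image in~$\Gamma/N$. This group contains $\Gamma(a)$ for some $a\neq0$.
\end{proof}

\section{Descent to local fields.}\leavevmode

In this section $\Gamma$ is finitely generated, and admissible representations are replaced by models. For a model $\rho$ over $A$ we fix a nonzero $d\in A$ such that all entries of $d\Ad\rho(\Gamma)$ lie in~$A$. The ring $T$ is infinite by \eqref{coord}, so $\dim T\geqslant1$. We call $\rho$ \emph{local} if $\dim T=1$. In that case $A$ is the valuation ring of a local field. Such a ring is finite over each of its infinite closed subrings, so a local representation remains local on open subgroups.

\begin{lemma}\label{point}
Let $\rho$ be admissible and $0\ne t\in T$. Then $\rho$ has a local specialization $\pi$ of the same characteristic, with $\ker\rho\subseteq\ker\pi$, under which $t$ does not vanish.
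\end{lemma}

\begin{proof}
Let $A_0\subset A$ be the countable subring generated by $t$, $d$ and the entries of $d\Ad\rho(\gamma)$, where $\gamma$ runs over a countable dense subgroup.

Suppose that $\dim A\geqslant2$. Only countably many primes of height one meet $A_0\setminus\{0\}$, and each has Haar measure zero in the maximal ideal. Take a nonzero nonunit outside all of them. A minimal prime over it has height one and meets $A_0$ in zero. Repeating this in the quotient, we find a prime $\mathfrak q$ with $\dim A/\mathfrak q=1$ and $\mathfrak q\cap A_0=0$. If $\dim A=1$, take $\mathfrak q=0$.

Let $\pi$ be the reduction of $\rho:\Gamma\to H(A[1/d])$ modulo~$\mathfrak q$. On the countable subgroup it is induced by an embedding of the field $\Frac A_0$. So its image is Zariski dense, and $\pi$ has the required properties.
\end{proof}

\begin{lemma}\label{descent}
Let $\rho$ be a model and $\pi$ an admissible representation. Suppose that $\pi(\Gamma(a))$ is abelian for some $a\ne0$, where $\Gamma(a)$ refers to~$\rho$. Then there is an admissible $\rho'$ with $\ker\rho'\subseteq\ker\pi$, of one of two kinds:

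\emph{1.} a specialization of $\rho$ with $\dim T(\rho')<\dim T(\rho)$;

\emph{2.} a representation of an open subgroup of $\Gamma$ into a group of dimension less than $\dim H$.
\end{lemma}

\begin{proof}
We may suppose that $a$ is a nonunit. Let $\pp$ be one of the finitely many primes of height one containing~$ad$, and $\varpi$ a uniformizer of~$A_\pp$. For some $r$, the group $\rho(\Gamma)$ is conjugate under $H(K(\varpi^{1/r}))$ to a subgroup of $H(\mathcal O)$, where $\mathcal O=A_\pp[\varpi^{1/r}]$.

We recall the argument of \cite{Lar}, \cite{Ser}. Over the completion, the bounded group $\rho(\Gamma)$ fixes a point of the building of the split group~$H$~\cite{BT}. So it fixes the barycentre of a facet. After a conjugation this is a rational point of the standard apartment. For a suitable $r$ it becomes a translate of the origin by a torus element, and the stabilizer of the origin is the group of integral points. That group is open, so weak approximation lets us choose the conjugating element over $K(\varpi^{1/r})$.

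Reduction modulo $\varpi^{1/r}$ gives a homomorphism
$$
\rho_\pp:\Gamma\to H(\Frac(A/\pp)).
$$
It is bounded and continuous over $A/\pp$, since the entries being reduced lie in a finitely generated $A$-submodule of~$\mathcal O$.

Put $\Delta=\bigcap_\pp\ker\rho_\pp$. On the $j$-th term of the lower central series of~$\Delta$, the $\pp$-adic valuations of the entries of $\Ad\rho(\gamma)-1$ tend uniformly to infinity with~$j$. Since $A$ is normal, for large $j$ these entries lie in~$aA$. So $\pi(\Delta)$ is solvable. By Lemma~\ref{prime}, $\ker\rho_\pp\subseteq\ker\pi$ for some~$\pp$.

If $\rho_\pp$ has Zariski dense image, it is of the first kind. Indeed, $T(\rho_\pp)$ lies between the image of $T$ and the normalization of~$A/\pp$, so its dimension is $\dim A/\pp$.

Otherwise let $C$ be the identity component of the Zariski closure of the image, and $\Gamma'=\rho_\pp^{-1}(C)$. The simple adjoint quotients of $C$ are defined and split over a finite extension, and give admissible representations of the open subgroup~$\Gamma'$. The intersection of their kernels is solvable modulo $\ker\rho_\pp$. By Lemma~\ref{prime} one of these kernels lies in $\ker\pi$.
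\end{proof}

We use the following case of Pink's theorem \cite[Theorem~0.2]{Pink}. \emph{Let $H_1,H_2$ be absolutely simple adjoint groups over local fields $F_1,F_2$. Let $C\subseteq H_1(F_1)\times H_2(F_2)$ be a compact subgroup with Zariski dense projections. Then there are a closed subring $F_0\subseteq F_1\times F_2$, which is a local field or a product of two local fields, an absolutely simple adjoint group $H_0$ over~$F_0$, and isogenies $H_0\otimes_{F_0}F_j\to H_j$ with nonzero differentials, with two properties. The group $C$ lies in the image of $H_0(F_0)$, and the closure of $[C,C]$ is the image of an open subgroup of $\widetilde H_0(F_0)$.}

\begin{lemma}\label{pink}
Let $\pi_j:\Gamma\to H_j(F_j)$, $j=1,2$, be local models with the same kernel. Then $\dim H_1=\dim H_2$ and $\operatorname{char}F_1=\operatorname{char}F_2$. If $\pi_2$ satisfies $(*)$, then $H_1=H_2$, and all pairs of corresponding coefficients of the characteristic polynomials of $\Ad\pi_1(\gamma)$ and $\Ad\pi_2(\gamma)$ lie in one closed subfield of $F_1\times F_2$.
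\end{lemma}

\begin{proof}
Apply Pink's theorem to the joint image. It has no nontrivial element of the form $(x,1)$, so $F_0$ is a field. This gives the first assertion. Under $(*)$ there are no special isogenies, so both isogenies are isomorphisms. Then the pairs of coefficients lie in~$F_0$.
\end{proof}

\begin{lemma}\label{super}
Let $\rho,\pi$ be admissible representations into $H,H'$, with $\pi$ local and $\ker\rho\subseteq\ker\pi$. Then $\dim H'\leqslant\dim H$. In case of equality, $\rho$ has a local specialization whose kernel is $\ker\pi$.
\end{lemma}

\begin{proof}
We use lexicographic induction on $(\dim H,\dim T(\rho))$, for all $\Gamma$ and $\pi$ at once.

Suppose first that $\ker\rho=\ker\pi$. Let $\rho'$ be a local specialization given by Lemma~\ref{point}. The subgroups $\Gamma(a)$ defined by $\pi$ are open. If $\ker\rho'$ were larger than $\ker\pi$, then Theorem~\ref{normal} applied to $\pi$ would make $\rho'(\Gamma)$ virtually abelian. So the kernels are equal, and Lemma~\ref{pink} gives $\dim H=\dim H'$.

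Suppose now that $\ker\rho\ne\ker\pi$. By Theorem~\ref{normal} with $N=\ker\pi$, Lemma~\ref{descent} applies and gives some~$\rho'$. If it is of the first kind, the assertion follows from the one for~$\rho'$. If it is of the second kind, the induction hypothesis for the open subgroup gives $\dim H'<\dim H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Take $0\ne t\in T(\rho')$, and a local specialization $\pi$ of $\rho'$ as in Lemma~\ref{point}. It satisfies~$(*)$. Lemma~\ref{super} gives $\dim H'\leqslant\dim H$.

Suppose that equality holds. Then $\rho$ has a local specialization $\pi_1$ with $\ker\pi_1=\ker\pi$. By Lemma~\ref{pink}, $H=H'$, and the characteristic of $\rho$ is zero or that of~$\rho'$. So $\rho$ also satisfies~$(*)$.

Let $T''\subseteq T(\rho)\times T(\rho')$ be the closed subring generated by the pairs of corresponding coefficients of the characteristic polynomials of $\Ad\rho(\gamma)$ and $\Ad\rho'(\gamma)$. It projects onto both factors. By Lemma~\ref{pink} the two specializations map $T''$ into a field. Since $t$ does not vanish, $(0,t)\notin T''$. But $t$ was arbitrary. Hence $T''$ is the graph of a continuous surjection $\varphi:T(\rho)\to T(\rho')$, and $\rho'$ is a specialization of~$\rho$.

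Suppose that the kernels are equal. Lemmas \ref{point} and~\ref{super} do not need $(*)$, so they give the inequality of dimensions in both directions. By symmetry $\varphi$ is an isomorphism. By \eqref{coord} it matches the coordinates $c_j(\gamma)$ of the two representations. So $\tau_1\rho(\gamma)\mapsto\tau_1\rho'(\gamma)$ extends to a $\varphi$-semilinear isomorphism of the algebras~$D_1$, which takes $G$ onto~$G'$.
\end{proof}

We can now produce elements close to the identity. For an ideal $I$ of $T$ define the normal subgroup
$$
\Gamma[I]=\{\gamma\in\Gamma\mid\tr\Ad\rho(\gamma g)\equiv\tr\Ad\rho(g)\ (\mathrm{mod}\ I)\text{ for all }g\in\Gamma\}.
$$

\begin{lemma}\label{seed}
If $\rho$ satisfies $(*)$ and $I\ne0$, then $\rho(\Gamma[I])\ne1$.
\end{lemma}

\begin{proof}
For $0\ne a\in T$ and $\gamma\in\Gamma(a)$, the difference of the two traces lies in $a(d^{-1}A\cap\Frac T)$. The module in brackets is finite over~$T$. So $\Gamma(a)\subseteq\Gamma[I]$ for a suitable~$a$.

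Suppose that $\rho(\Gamma(a))=1$, and apply Lemma~\ref{descent} with $\pi=\rho$. A representation of the second kind contradicts the inequality in Theorem~\ref{rigid}. For a representation $\rho'$ of the first kind, that theorem gives a surjection $T(\rho')\to T(\rho)$. This is impossible, because $\dim T(\rho')<\dim T(\rho)$.
\end{proof}

\section{Proof of the main theorem.}\leavevmode

Now $\Gamma$ is arbitrary, and $S$ need not be Noetherian. We identify $\Gamma$ with its image in $G(k)\subset D_1$.

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf A finitely generated subgroup.} The group $\Gamma$ is not locally finite. In characteristic zero this follows from the Jordan--Schur theorem. In characteristic $p$ the traces of a locally finite group would lie in the largest finite subfield of~$S$, and $\Gamma$ would be finite by~\eqref{coord}.

Take a finitely generated closed subgroup $\Gamma_0$ whose Zariski closure has the largest dimension. The identity component of this closure is nontrivial and is normalized by~$\Gamma$, so it is~$H$. Enlarge $\Gamma_0$ so that it contains the $\gamma_j$ of \eqref{coord} and a nontrivial element of~$N$. Let $S_0$ be its adjoint trace ring and $k_0=\Frac S_0$. Then $\delta\in S_0$, and $G$, $\tG$, $\eta$ are defined over~$k_0$, with $\Gamma_0\subset G(k_0)$. All denominators below will be taken from~$S_0$.

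\medskip

{\bf Coordinates.} Embed $\tG$ in $\SL_n$ over~$k_0$. Let $M\subseteq M_n(k)$ now denote the subalgebra spanned by~$\tG$. The group $G$ acts on $M$ by conjugation, and $M$ contains the Lie algebra $\tlg$ of~$\tG$. Choose a $k_0$-rational basis $Y_1,Y_2,\dots$ of $M$ such that $Y_1,\dots,Y_r$ span $\tlg$ and $Y_{m+1},\dots,Y_r$ span $\ker d\eta$; here $m=\dim V_1$. Let $\lambda_i$ be the coordinate functions, and put
$$
L=\sum_iSY_i,\qquad\Lambda=\sum_{i\leqslant r}SY_i,\qquad \tN=\{x\in\tG(k)\mid\eta(x)\in N\}.
$$
After scaling the basis we have $LL\subseteq L$. For a finitely generated proper ideal $J$ of~$S$, the groups $1+JL$ and $\tN\cap(1+JL)$ are compact.

There is a nonzero nonunit $f\in S_0$ with the following four properties, each of which passes to nonzero multiples of~$f$.

\smallskip

1. \emph{For all $\theta\in\Omega$ we have $\theta\cdot L\subseteq f^{-1}L$.}

This follows from \eqref{coord}, since the action is given by polynomials over~$k_0$.

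\smallskip

2. \emph{If $J$ is an ideal and $x\in\tG(k)\cap(1+JL)$, then $x-1\in J\Lambda+f^{-1}J^2L$.}

Indeed, the $\lambda_i$ with $i>r$ are the linear parts at $1$ of equations of $\tG$ over~$k_0$.

\smallskip

3. \emph{For $i\leqslant m$, $j\leqslant r$ and $a\in S$, some $\theta\in\Omega$ acts on $\tlg$ as $X\mapsto fa\lambda_i(X)Y_j$.}

To see this, work first over $k_0$, with $V_1=\tlg/\ker d\eta$. The operators $\gamma-1$, $\gamma\in\Gamma_0$, kill $\ker d\eta$. Their span is a right $\End V_1$-submodule of $\Hom(V_1,\tlg)$, so it equals $\Hom(V_1,W)$ for a subspace~$W$. The module $\tlg/W$ is trivial, hence zero. Thus a nonzero multiple of the operator $\lambda_i(\cdot)Y_j$ has the form $\sum s_l(g_l-1)$ with $s_l\in S_0$, $g_l\in\Gamma_0$. By Lemma~\ref{cond} there are $\theta_l\in\Omega$ acting on $V_1$ as $cas_l$, where $c\in S_0$ is fixed. Then $\sum(g_l-1)\theta_l$ acts on $\tlg$ as $ca\sum s_l(g_l-1)$, as required.

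\smallskip

For a finitely generated proper ideal~$J$, let $J^*\subseteq J$ be the ideal generated by all $\lambda_i(x-1)$ with $i\leqslant m$ and $x\in\tN\cap(1+JL)$.

\smallskip

4. \emph{Let $\gamma\in N$, and suppose that the coordinates $c_j(\gamma)-c_j(1)$ generate an ideal $J_0\subseteq f^2S$. Then $fJ_0\subseteq(f^{-1}J_0)^*$.}

The commutator map of $G$ lifts to a morphism $\kappa:G\times G\to\tG$. Choose $g_1,\dots,g_t\in\Gamma_0$ with no common nonzero fixed vector in the Lie algebra of~$G$. Write the functions $\lambda_i(\kappa(g_l,x)-1)$ as polynomials $F_{il}$ over $k_0$ in the coordinates of $x-1$. They have no constant term.

The differential at $1$ of $x\mapsto\eta\kappa(g_l,x)$ is $\Ad g_l-1$. Hence the linear parts of the $F_{il}$ with $i\leqslant m$, together with those of the equations of~$G$, span all linear forms. So on $G$ each coordinate of $x-1$ is a linear combination of these $F_{il}$ plus terms of degree at least two. Let $f$ clear all the denominators involved. Then $\kappa(g_l,\gamma)\in\tN\cap(1+f^{-1}J_0L)$ and
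$$
fJ_0\subseteq(f^{-1}J_0)^*+J_0^2\subseteq(f^{-1}J_0)^*+f\cdot fJ_0.
$$
Nakayama's lemma gives Property~4.

\medskip

{\bf The linear step.} Let $J\subseteq f^2S$ be finitely generated and $x\in\tN\cap(1+JL)$. By Property~1 all $\Gamma$-conjugates of $x$ lie in $\tN\cap(1+f^{-1}JL)$. On this compact group the map $y\mapsto y-1$ is additive modulo $f^{-2}J^2L$. So for every $\theta\in\Omega$ it contains an element $y$ with
$$
y-1\equiv\theta\cdot(x-1)\pmod{f^{-2}J^2L}.
$$
For $\theta$ as in Property~3, Properties 1 and~2 show that the right side is congruent to $fa\lambda_i(x-1)Y_j$. Multiplying such elements, we obtain
\begin{equation}\label{lin}
\tN\cap(1+X+f^{-2}J^2L)\ne\varnothing\quad\text{for every }X\in fJ^*\Lambda.
\end{equation}

Suppose in addition that, for some integer $v\geqslant0$,
\begin{equation}\label{hyp}
f^vJ\subseteq J^*,\qquad J\subseteq f^{v+4}S.
\end{equation}
Put $J'=f^{v+1}J$. Then $J'\subseteq fJ^*$ and $f^{-2}J^2\subseteq fJ'$. So \eqref{lin} gives
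\begin{equation}\label{onto}
\tN\cap(1+X+fJ'L)\ne\varnothing\quad\text{for every }X\in J'\Lambda.
\end{equation}
In particular $J'\subseteq(J')^*+fJ'$, and so $(J')^*=J'$ by Nakayama's lemma. Thus $J'$ satisfies \eqref{hyp} with $v=0$, and the step can be repeated indefinitely.

\medskip

{\bf The first approximation.} By Lemma~\ref{cond2}, $\delta f^7S_0$ contains a nonzero ideal $I_0$ of $T(\rho|_{\Gamma_0})$. By Lemmas \ref{seed} and~\ref{prime} there is an element $\gamma\ne1$ in $\Gamma_0[I_0]\cap N$. By \eqref{coord} the coordinates of $\gamma-1$ generate a nonzero ideal $J_0\subseteq f^7S$. Property~4 shows that $J=f^{-1}J_0$ satisfies \eqref{hyp} with $v=2$. Therefore \eqref{onto} holds for each of the ideals $J_n=f^{n+1}J_0$, $n\geqslant1$, in place of~$J'$.

\medskip

{\bf Passage to the limit.} Let $x\in\tG(k)\cap(1+J_nL)$. By Property~2, $x\equiv1+X\pmod{J_{n+1}L}$ with $X\in J_n\Lambda$. By \eqref{onto} for $-X$, there is $y\in\tN$ with $yx\in1+J_{n+1}L$.

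Start with any $x\in\tG(k)\cap(1+J_1L)$ and repeat this step. Since $f^n\to0$, the element $x^{-1}$ is a limit of elements of the compact group $\tN\cap(1+J_1L)$. Hence
$$
\tG(k)\cap(1+J_1L)\subseteq\tN.
$$
The left side contains $\tG(I)$ for some nonzero ideal $I$ of~$S$. This proves Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{red}]
Apply Theorem~\ref{main} to the map $\Gamma\to H(A)$ and to the closure $N$ of $[\Gamma,\Gamma]$. For some nonzero nonunit $a\in S$, the image of $\tG(aS)$ lies in the product of $N$ and the finite centre of the derived group of~$\mathcal G$. So the preimage of $N$ in the compact group $\tG(aS)$ is closed and of finite index. It is therefore open, and contains $\tG(a^jS)$ for large~$j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{prod}]
By Theorem~\ref{rigid}, $\ker\rho_j\not\subseteq\ker\rho_i$ for $j\ne i$. By Lemma~\ref{prime} the group $N_i=\bigcap_{j\ne i}\ker\rho_j$ has nontrivial image under~$\rho_i$. It remains to apply Theorem~\ref{main} to each pair $(\rho_i,N_i)$.
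\end{proof}

\end{document}
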